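\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{A Poincar\'e--Bendixson theorem and generic synchronization\\ for a mean-field model of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
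\maketitle

\begin{abstract}
We consider the McKean--Vlasov SDE with jumps that models a neuron in a large excitatory network. We describe its long time behavior for every interaction strength and every initial law, when the neurons follow the logarithmic charging curve of Mirollo and Strogatz and spike at a constant rate above a threshold. Every solution converges either to the unique invariant probability measure or to a periodic solution. An explicit inequality decides whether the invariant measure is stable. When it is unstable, an open and dense set of initial laws converges to synchronous periodic solutions. The large finite network then synchronizes from every initial condition, and this persists when the drift and the jump rate are perturbed. The proofs reduce the SDE to a scalar delay equation with monotone feedback and count sign changes.
\end{abstract}

\section{Introduction}

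Consider $N$ neurons with membrane potentials $X^{1,N}_t,\dots,X^{N,N}_t\in\R_+$. Neuron $i$ spikes at rate $f(X^{i,N}_t)$. A spike resets its potential to $0$ and adds $J/N$ to all the others. In the absence of spikes, each potential obeys $\dot x=b(x)$. As $N\to\infty$, a given neuron is described (see \cite{DGLP,FL}) by the McKean--Vlasov SDE
\begin{equation}\label{eq:mv}
X_t=X_0+\int_0^t b(X_u)\,du+J\int_0^t \E f(X_u)\,du-\int_0^t\!\!\int_{\R_+}X_{u-}\ind{z\le f(X_{u-})}\mathbf N(du,dz).
\end{equation}
Here $\mathbf N$ is a Poisson measure with intensity $du\,dz$, independent of $X_0$. We call $r_t:=\E f(X_t)$ the jump rate.

Cormier, Tanr\'e and Veltz \cite{CTV} proved that for small $J$ all solutions of \eqref{eq:mv} converge to one invariant measure. They also observed numerically that for larger $J$ the solutions may oscillate forever, even when the invariant measure is unique. Convergence to equilibrium is known as well for $b\equiv0$ \cite{FL} and for some saturating rates \cite{LM}. Other results are local. A spectral criterion for the stability of an invariant measure is given in \cite{Cor}, where the behavior for arbitrary $J$ is stated as an open question. Small periodic solutions are constructed in \cite{CTV2} by a Hopf bifurcation. These works do not say whether periodic solutions attract anything, nor what a given solution does once the equilibrium is unstable.

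For neurons with a deterministic threshold, the reference result is due to Mirollo and Strogatz \cite{MS}: finitely many identical oscillators with a concave charging curve synchronize from almost every initial condition. In the mean-field limit of that model, the jump rate blows up in finite time \cite{MaS,CDRZ}. Periodic solutions with blow-ups have been built for a diffusive variant \cite{ST}. The long time behavior of the noisy versions is described in \cite{CDRZ} as largely unknown beyond the linearized regime.

We give a global description for the four-parameter family $b(x)=\mu e^{-\beta x}$, $f(x)=\gamma\ind{x\ge1}$, $J>0$, with no smallness assumption. This drift produces the logarithmic charging curve used as the explicit example in \cite{MS}. A step rate is also the explicit example in \cite{CTV2}. We prove three results.
\begin{itemize}
\item Every solution of \eqref{eq:mv} converges to the invariant measure or to a periodic solution (Theorem~\ref{th:PB}). So there is no quasi-periodic or chaotic regime.
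\item When an explicit inequality holds, an open and dense set of initial laws converges to periodic solutions in which the population fires as one cluster (Theorem~\ref{th:sync}). This is a mean-field counterpart, with noise, of the theorem of Mirollo and Strogatz.
\item In the same regime, the large finite network ends up near these periodic solutions, with no exceptional initial condition (Theorem~\ref{th:N}). This last result also covers smooth rates and general drifts close to the ones above.
\end{itemize}
To our knowledge, these are the first results describing all the solutions of \eqref{eq:mv} in a regime where it oscillates.

The main tool is an exact reduction. Let $m$ be the fraction of neurons above the threshold, and use the mean number $n$ of spikes per neuron as the time variable. This clock was used in \cite{TW,ST,CDRZ}. We show that
\[
m'(n)=F\big(m(n),\,m(n-1+m(n))\big),
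\]
with $F$ explicit and increasing in its second argument. For such an equation, the number of sign changes of the difference of two solutions over a delay interval cannot increase. This Lyapunov functional and its use for Poincar\'e--Bendixson theorems are due to Mallet-Paret and Sell \cite{MPS} for constant delays. For state-dependent delays with negative feedback, see \cite{MPN,KA,Ken,BGK}. Our feedback is positive, and we prove the facts that we need.

The proof has three further parts. First, we show that limit sets consist of a single orbit. Second, we silence the network for an arbitrarily short time, and show that either the silenced or the unsilenced solution synchronizes. This gives density, a statement in the spirit of the density of slow oscillations in \cite{MPW}. Third, the finite network falls silent by chance far more often than it escapes from synchrony. Comparing the two probabilities, as in Freidlin--Wentzell theory \cite{FW,Ben}, locates its invariant law.

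Section~\ref{sec:results} states the results. The delay equation is derived in Section~\ref{sec:delay}, and Section~\ref{sec:signs} collects the lemmas on sign changes. Theorem~\ref{th:PB} is proved in Section~\ref{sec:PB}. Section~\ref{sec:lin} studies the invariant measure, Section~\ref{sec:generic} proves generic synchronization, and Section~\ref{sec:N} treats the finite network.

\section{Notations and results}\label{sec:results}

Rescaling time, we take $\mu=1$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $b(x)=e^{-\beta x}$ and $f(x)=\gamma\ind{x\ge1}$, where $\beta,\gamma,J>0$.
\end{assumption}

Put $A:=e^\beta$, $\lambda:=\beta J$ and $T_0:=(A-1)/\beta$. An isolated neuron needs the time $T_0$ to go from $0$ to $1$. Let $m_*$ be the solution in $(0,1)$ of
\begin{equation}\label{eq:mstar}
\Big(J+\frac1{\gamma m}\Big)\big(e^{\lambda(1-m)}-1\big)=J(A-1).
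\end{equation}
It exists and is unique because the left side decreases from $+\infty$ to $0$. Probability measures carry the weak topology, and $d$ is the bounded Lipschitz distance. The \emph{truncated law} of $X$ is the law of $X\wedge1$. It belongs to the compact space $\cP$ of probability measures on $[0,1]$.

\begin{theorem}\label{th:PB}
Equation \eqref{eq:mv} has a path-wise unique solution for every initial law. It has a unique invariant probability measure $\nu_*$, whose jump rate is $\gamma m_*$. Every solution satisfies one of the following:
\begin{enumerate}
\item $\Law(X_t)\to\nu_*$ and $r_t\to\gamma m_*$ as $t\to\infty$;
\item there is a non-stationary periodic solution $(\pi_s)$ of \eqref{eq:mv} such that $\inf_s d(\Law(X_t),\pi_s)\to0$.
\end{enumerate}
The jump rate of a non-stationary periodic solution has exactly one local maximum and one local minimum per period.
\end{theorem}

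So each period contains one volley of spikes. If $j$ clusters fire in turn, a volley involves only about $1/j$ of the population. The next definition singles out the case of one cluster.

\begin{definition}
For a non-stationary periodic solution with minimal period $T$, let $P:=\int_0^Tr_t\,dt$ be the mean number of spikes of a neuron per period. The solution is \emph{synchronous} if $P>1-m_*$.
\end{definition}

Define
\[
h:=1-m_*,\qquad Q:=\frac{h}{m_*(1+J\gamma m_*)},\qquad R:=Qe^{-\lambda h}-\lambda h,
\]
and let $\omega$ be the unique solution in $(\pi,2\pi)$ of $-\omega\cot\omega=R$. The instability condition is
\begin{equation}\label{eq:U}
Q^2>R^2+\omega^2 .\tag{U}
\end{equation}

\begin{theorem}\label{th:sync}
\begin{enumerate}
\item If $Q^2<R^2+\omega^2$, all solutions starting in some neighborhood of $\nu_*$ converge to $\nu_*$, and $r_t\to\gamma m_*$ exponentially fast.
\item Assume \eqref{eq:U}. The set $\cB$ of initial laws whose solution converges to a synchronous periodic solution is open and dense. The set $\cK\subset\cP$ of truncated laws visited by synchronous periodic solutions is non-empty and compact, and does not contain the truncation of $\nu_*$.
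\end{enumerate}
\end{theorem}

For the finite network we allow more general coefficients. We call $(\tilde b,\tilde f)$ an \emph{$\varepsilon$-perturbation} if $\tilde b$ is positive and Lipschitz, $\tilde f$ is measurable, and
\[
|\tilde b-b|\le\varepsilon\ \text{ on }[0,1],\qquad \gamma\ind{x\ge1}\le\tilde f(x)\le\gamma\ind{x\ge1-\varepsilon}.
\]
This includes $(b,f)$ itself and smooth sigmoidal rates. Let $\mu^N_t:=\frac1N\sum_i\delta_{X^{i,N}_t\wedge1}$.

\begin{theorem}\label{th:N}
Assume \eqref{eq:U}. For every $\rho>0$ there are $\varepsilon>0$ and $N_0$ with the following property. For every $\varepsilon$-perturbation, every $N\ge N_0$ and every initial configuration of the network,
\[
\limsup_{t\to\infty}\Pro\big(d(\mu^N_t,\cK)>\rho\big)\le\rho .
\]
Moreover, the truncation of $\nu_*$ has a neighborhood $\mathcal U$ such that $\limsup_{t}\Pro(\mu^N_t\in\mathcal U)\le e^{-cN}$, for some $c>0$, all small $\varepsilon$ and all large $N$.
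\end{theorem}

Thus the stationary network does not approach the unique invariant measure of its own mean-field limit. In particular, propagation of chaos is not uniform in time.

\subsection*{Examples}
Condition \eqref{eq:U} holds whenever $Q^2-R^2\ge4\pi^2$. For $\beta=1$, $J=1/2$ and $\gamma=15$, one finds $m_*\approx0.070$, $Q\approx8.7$ and $R\approx5.0$, so \eqref{eq:U} holds. For a sharp threshold, that is for large $\gamma$, the global behavior changes at $J=1$.

\begin{corollary}\label{cor}
If $J<1$, then \eqref{eq:U} holds for all large $\gamma$, and $m_*=O(1/\gamma)$. If $J>1$ and $(J-1)(1+\gamma(J-1))\ge1$, then every solution converges to $\nu_*$.
\end{corollary}

\begin{remark}
We do not prove that the synchronous periodic solution is unique. Nor do we exclude periodic solutions when $\nu_*$ is locally stable. Theorems~\ref{th:PB} and \ref{th:sync} use the exact form of $b$ and $f$. The drift satisfies the assumptions of \cite{CTV}, but the rate does not, since it is not convex.
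\end{remark}

\section{Reduction to a delay equation}\label{sec:delay}

\subsection{Labels and well-posedness}

Consider a solution with initial law $\nu$, and put $n(t):=\int_0^tr_s\,ds$ and $m(t):=\Pro(X_t\ge1)$. Define
\[
S(t):=\beta\int_0^te^{-\lambda n(s)}ds,\qquad w:=S-e^{-\lambda n},\qquad v:=S-Ae^{-\lambda n}.
\]
The functions $v<w$ are strictly increasing. Between spikes, $\frac d{dt}e^{\beta X_t-\lambda n(t)}=S'(t)$. So the \emph{label}
\[
\ell:=S(t)-e^{\beta X_t-\lambda n(t)}
\]
is constant between spikes. A spike at time $s$ sets it to $w(s)$, and $X_t<1$ if and only if $\ell>v(t)$. Let
\[
G(\ell):=\nu\{x:\,-e^{\beta x}\le\ell\}+\int_0^\infty\ind{w(s)\le\ell}\,dn(s).
\]
A neuron cannot spike below the threshold. Hence, on the event $\{X_t<1\}$, the label is distributed as $dG$ restricted to $(v(t),w(t)]$. Since $G(w(t))=1+n(t)$, we obtain the closed equation
\begin{equation}\label{eq:closed}
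n'(t)=\gamma m(t),\qquad m(t)=G(v(t))-n(t).
\end{equation}

\begin{lemma}\label{lem:wp}
For every $\nu$, equations \eqref{eq:closed} and \eqref{eq:mv} have a unique solution. The truncated laws evolve by a semiflow $\Phi_t$ on $\cP$, jointly continuous in time and in the initial law.
\end{lemma}

\begin{proof}
We have $v'=\beta e^{-\lambda n}(1+AJ\gamma m)$. With $v$ as the variable, \eqref{eq:closed} reads
\[
\frac{dn}{dv}=\frac{\gamma e^{\lambda n}m}{\beta(1+AJ\gamma m)},\qquad m=G(v)-n .
\]
The right side is measurable in $v$ and locally Lipschitz in $n$. The condition $m\ge0$ is preserved because $G$ is non-decreasing. Once $n$ is known on $[0,t]$, $G$ is known on $(-\infty,w(t)]$. So the equation is solved uniquely by steps. As $m\le1$, each step lasts at least $T_0/(1+AJ\gamma)$.

Given this $n$, the linear SDE with current $Jn'$ has a path-wise unique solution, since $f$ is bounded. Its mean number of spikes solves the linear Volterra equation obtained by freezing $v$ and $w$ in \eqref{eq:closed}. It therefore equals $n$, and the process solves \eqref{eq:mv}.

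Truncating $\nu$ does not change \eqref{eq:closed}. Let $\nu_k\to\nu$ in $\cP$. The functions $n_k$ are $\gamma$-Lipschitz; let $n$ be a limit point. Then $v_k,w_k$ converge locally uniformly and $dG_k\to dG$ weakly. As $v$ is strictly increasing, $G$ is continuous at $v(t)$ for all but countably many $t$. Hence $n$ solves \eqref{eq:closed}, and the whole sequence converges.

The truncated law at time $t$ is the image of $dG|_{(v(t),w(t)]}$ by $\ell\mapsto Jn(t)+\beta^{-1}\log(S(t)-\ell)$, completed by an atom at $1$. This map sends $v(t)$ to $1$. So $\Phi_{t_k}\nu_k\to\Phi_t\nu$ whenever $t_k\to t$.
\end{proof}

\subsection{The delay equation}

A neuron that does not spike during $[t-T_0,t]$ is above the threshold at time $t$. Thus $m(t)\ge m_-:=e^{-\gamma T_0}$ for $t\ge T_0$. We may then use $n$ as the time variable, and we write $m(n)$, $w(n)$, $v(n)$. Put
\[
H(x):=\beta\Big(J+\frac1{\gamma x}\Big),\qquad F(x,y):=e^{-\lambda(1-x)}\,\frac{AJ+1/(\gamma x)}{J+1/(\gamma y)}-1,\qquad \eta(n):=n-1+m(n).
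\]
Note that $\partial_yF>0$ and $1+F>0$. We call $[\eta(n),n]$ the \emph{window} at $n$.

\begin{proposition}\label{prop:dde}
There are $n_0$, $h_->0$ and $C$, depending only on $\beta,\gamma,J$, such that on $[n_0,\infty)$ we have $m_-\le m\le1-h_-$, $\|m\|_{C^{2,1}}\le C$, and
\begin{gather}
\int_0^{1-m(n)}e^{\lambda u}H(m(n-u))\,du=A-1,\label{eq:E}\\
m'(n)=F\big(m(n),m(\eta(n))\big).\label{eq:D}
\end{gather}
The map $\nu\mapsto m$ is continuous into $C^2_{loc}([n_0,\infty))$.
\end{proposition}

\begin{proof}
By definition,
\begin{equation}\label{eq:w}
w'(n)=e^{-\lambda n}H(m(n)),\qquad v(n)=w(n)-(A-1)e^{-\lambda n}.
\end{equation}
For $t\ge2T_0$, we have $v(t)=w(s)$ for some $s\in[t-T_0,t)$. Then \eqref{eq:closed} gives $m(t)=1+n(s)-n(t)$. In the new time this says
\begin{equation}\label{eq:wv}
w(\eta(n))=v(n),
\end{equation}
which is \eqref{eq:E}. It implies $1-m\ge h_-:=(A-1)e^{-\lambda}/H(m_-)$.

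By \eqref{eq:w}, $v$ and $w$ are locally bi-Lipschitz. Differentiating \eqref{eq:wv} gives $\eta'=1+F(m,m\circ\eta)$, which is \eqref{eq:D}. So $m$ is uniformly Lipschitz for $t\ge2T_0$, and it gains one bounded derivative every $T_0$ units of time. Take $n_0:=4\gamma T_0+1$. The continuity in $\nu$ follows from the convergence of $n(\cdot)$ in Lemma~\ref{lem:wp} and from these bounds.
\end{proof}

A \emph{trajectory} is a function on a half-line that satisfies these bounds, \eqref{eq:E} and \eqref{eq:D}. An \emph{entire trajectory} is one defined on $\R$. Translates of trajectories are trajectories. The only constant trajectory is $m_*$. We denote by $\Omega(m)$ the set of limits in $C^2_{loc}(\R)$ of sequences $m(n_i+\cdot)$ with $n_i\to\infty$. It is non-empty and consists of entire trajectories.

\begin{lemma}\label{lem:law}
An entire trajectory $p$ defines a solution $(\pi^p_t)_{t\in\R}$ of \eqref{eq:mv}, with jump rate $\gamma p$ after the time change $dt=dn/(\gamma p)$. The law $\pi^p_0$ is continuous in $p$. If $m(n_i+\cdot)\to p$ and $n(t_i)=n_i$, then $\Law(X_{t_i})\to\pi^p_0$.
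\end{lemma}

\begin{proof}
Let $t\mapsto\varphi_{t,s}$ solve $\dot x=b(x)+Jr_t$ with $\varphi_{s,s}=0$. It reaches $1$ at a time $\tau(s)\le s+T_0$. Conditioning on the last spike shows that $\Law(X_t)$ equals
\[
\int_0^tr_s\,e^{-\gamma(t-\tau(s))^+}\delta_{\varphi_{t,s}}\,ds
\]
up to a measure of mass at most $e^{-\gamma(t-T_0)}$. Define $\pi^p_t$ by the same integral over $(-\infty,t]$, with the rate $\gamma p$. The two continuity statements follow by dominated convergence.

By \eqref{eq:E}, $\pi^p_t([0,1))=1-p$. Both $\pi^p_t([1,\infty))$ and $p$ are bounded solutions of $\frac{dM}{dt}=\frac{d\eta}{dt}-\gamma M$, so they are equal. Hence $\pi^p_t$ is a probability measure with $\pi_t^p(f)=\gamma p$. By construction it follows the linear dynamics with current $J\gamma p$, so it solves \eqref{eq:mv}.
\end{proof}

In particular, $\nu_*:=\pi_0^{m_*}$ is the unique invariant probability measure. Periodic solutions of \eqref{eq:mv} correspond to periodic entire trajectories $p$, and $P$ is the minimal period of $p$.

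\begin{lemma}\label{lem:cross}
The difference of two trajectories vanishes somewhere in every interval of length $1$. On each window of a trajectory $m$, the function $m-m_*$ is identically zero or takes both signs.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:E} strictly decreases when $m$ is increased.
\end{proof}

\section{Technical lemmas on sign changes}\label{sec:signs}

We consider linear equations
\begin{equation}\label{eq:lin}
z'(n)=\alpha(n)z(n)+\kappa(n)z(\eta(n)).
\end{equation}
Here $\alpha$ is continuous and bounded, $\kappa$ and $\eta'$ are continuous and lie between two positive constants, and $h_-\le n-\eta(n)\le1$.

If $m_1,m_2$ are trajectories, then $z=m_1-m_2$ solves such an equation with $\eta=\eta_2$. Indeed $\eta_1-\eta_2=z$, so
\[
m_1\circ\eta_1-m_2\circ\eta_2=z\circ\eta_2+(\text{a mean value of }m_1')\,z .
\]
By symmetry, one may also take $\eta=\eta_1$. Differentiating \eqref{eq:D} shows that $z=m'$ solves an equation of the form \eqref{eq:lin} too.

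A solution that vanishes on a window vanishes afterwards. Since $\kappa>0$, it also vanishes before, as far as the equation holds. We call such a solution \emph{trivial}. A \emph{double zero} is a point where $z=z'=0$, or equivalently $z=z\circ\eta=0$. Let
\[
V(z,n):=\text{the number of sign changes of $z$ on }[\eta(n),n],\text{ rounded up to an even number}.
\]
It may be infinite. A time $n$ is \emph{good} for $z$ if $z(n)z(\eta(n))\ne0$ and all zeros in the window are simple. Clearly $V(z,n)$ is lower semi-continuous under uniform convergence of $z$ and convergence of $\eta(n)$. At a good time it is finite, and locally constant under $C^1$ perturbations.

The next lemma is the positive feedback version of \cite[Lemmas 4.2 and 4.3]{KA}; see also \cite{MPS,BGK}. We write $\eta^i$ for the iterates of $\eta$.

\begin{lemma}\label{lem:V}
Let $z$ solve \eqref{eq:lin}.
\begin{enumerate}
\item $V(z,n)$ is non-increasing in $n$. For this it suffices that $\alpha$ and $\kappa\ge0$ be measurable and locally bounded, that $\eta$ be continuous and increasing with $\eta(n)<n$, and that $z$ be absolutely continuous after the initial time.
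\item If $z$ is non-trivial, $n$ is a double zero and $V(z,n)<\infty$, then $V(z,\eta^2(n))>V(z,n)$.
\item There are $C$ and $\delta\in(0,h_-/2]$, depending only on the bounds on the coefficients, such that if $V(z,n-6)\le2$, then $|z(\eta(n))|\le C\max_{|u-n|\le\delta}|z(u)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $z$ by an integrating factor, we assume $\alpha=0$.

1. It suffices to compare times $n<n'$ with $\eta(n')\le n$. Let $z$ have alternating signs at points $t_0<\dots<t_k$ of the window at $n'$. The number $k$, rounded up to an even number, counts the sign changes of this list read cyclically.

Let $t_j$ be the first point larger than $n$; if there is none, there is nothing to prove. If $z(n)z(t_j)>0$, replace $t_j$ by $n$ and increase $j$ by one. So we may assume $z(n)z(t_j)\le0$. The intervals $(n,t_j),(t_j,t_{j+1}),\dots$ then contain points $\tau_j<\dots<\tau_k$ where $z'(\tau_i)$, hence $z(\eta(\tau_i))$, has the sign of $z(t_i)$. The points
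\[
\eta(\tau_j),\dots,\eta(\tau_k),\,t_0,\dots,t_{j-1}
\]
are ordered and lie in the window at $n$. Their signs are a cyclic permutation of the original list. Hence $V(z,n)\ge V(z,n')$.

2. Let $z$ have $k$ sign changes on $[\eta(n),n]$, and let $s$ be its first sign. As $z$ vanishes at both ends, $z'$ has at least $k+1$ sign changes there, starting with $s$. So does $z$ on $[\eta^2(n),\eta(n)]$. This gives $V(z,\eta(n))>V(z,n)$, unless $k$ is odd and there are exactly $k+1$ sign changes. In that case $sz\ge0$ on both sides of $\eta(n)$. Then $\eta(n)$ is a double zero with an even number of sign changes in its window, and the first case applies to it.

3. On $I:=[n-\delta,n+\delta]$, the functions $g_i:=z\circ\eta^i$ satisfy $g_i'=\kappa_ig_{i+1}$ for $0\le i\le3$, with $\kappa_i$ between two positive constants. Choose $\delta$ so small that $\eta^4(I)$ lies in one window. Let $M:=\max_I|g_0|$.

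For $i\le3$, every subinterval of $I$ contains a point where $|g_i|\le C_1M$, with $C_1$ depending on its length. This follows by induction on $i$, applying the mean value theorem between points of the two outer thirds. So there are $a_3<a_2<a_1<n<b_1<b_2<b_3$ in $I$ with $|g_i(a_i)|,|g_i(b_i)|\le C_2M$.

Suppose that $|g_1(n)|$ is large compared with $M$. By the mean value theorem, $g_2$ takes two large values of opposite signs in $(a_1,b_1)$. Then $g_3$ takes three large alternating values in $(a_2,b_2)$, and $g_4$ takes four alternating values in $(a_3,b_3)$. This contradicts $V\le2$.
\end{proof}

Put $V_\infty(z):=\lim_{n\to\infty}V(z,n)$. If $z$ is non-trivial and $V_\infty(z)<\infty$, point 2 shows that its zeros are eventually simple. So it has arbitrarily large good times.

For $z=m_1-m_2$, the value $V_\infty(z)$ does not depend on whether we use $\eta_1$ or $\eta_2$. Indeed the two windows coincide at the zeros of $z$, and these are arbitrarily large by Lemma~\ref{lem:cross}.

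With a state-dependent delay, the finiteness of $V$ needs a proof. We obtain it for derivatives, and then extend it by continuation.

\begin{lemma}\label{lem:isolated}
The critical points of a non-constant entire trajectory $p$ are isolated.
\end{lemma}

\begin{proof}
Suppose that zeros of $p'$ accumulate at $t_0$. By \eqref{eq:lin} and Rolle's theorem, they accumulate at every $t_j:=\eta^j(t_0)$. So $F(p(t_j),p(t_{j+1}))=0$ for all $j\ge0$. For $u\ge0$ put $D(u):=\sup_j|p(t_j+u)-p(t_j)|$. We have
\[
\eta(t_j+u)=t_{j+1}+u+p(t_j+u)-p(t_j),
\]
and $p$ is Lipschitz. Hence $|p(\eta(t_j+u))-p(t_{j+1})|\le CD(u)$, and \eqref{eq:D} gives $|p'(t_j+u)|\le CD(u)$. By Gronwall's lemma $D\equiv0$. As $t_j\to-\infty$, $p$ is constant.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $I$ be a compact interval. For $\theta\in I$, let $z_\theta$ solve an equation \eqref{eq:lin} on a fixed half-line, with $\eta$ independent of $\theta$. Let $n_i\to\infty$ be such that $\eta(n_i+\cdot)-n_i\to\bar\eta$ and $z_\theta(n_i+\cdot)\to\bar z_\theta$ in $C^1_{loc}$. Assume that:
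\begin{itemize}
\item each $\bar z_\theta$ is a non-trivial solution on $\R$ of an equation \eqref{eq:lin} with $\bar\eta$ in place of $\eta$;
\item $z_\theta$ and $\bar z_\theta$ are continuous in $\theta$ for the $C^1_{loc}$ topology;
\item $V(\bar z_\theta,n)<\infty$ for one pair $(\theta,n)$.
\end{itemize}
Then no $\bar z_\theta$ has a double zero, and there is a time after which no $z_\theta$ has a double zero.
\end{lemma}

\begin{proof}
Let $k(\theta):=V_\infty(z_\theta)$. By semi-continuity, $V(\bar z_\theta,\cdot)\le k(\theta)$. If $V(\bar z_\theta,\cdot)$ is finite somewhere, then $\bar z_\theta$ has arbitrarily large good times, and at such times $V(\bar z_\theta,n)=k(\theta)$. By monotonicity, $V(\bar z_\theta,\cdot)\equiv k(\theta)$. In that case, using a good time again, $k$ is constant near $\theta$.

Let $k_0$ be a finite value of $k$. The set $\{k=k_0\}$ is open. It is also closed: at a limit point, $V(\bar z_\theta,0)\le k_0$ by semi-continuity, so $k$ is constant nearby. Hence $k\equiv k_0$.

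Each $z_\theta$ has a good time at which $V=k_0$, and this time works for nearby $\theta$. By compactness, $V(z_\theta,n)=k_0$ for all $\theta$ and all $n$ beyond a fixed time. Lemma~\ref{lem:V}(2) concludes the proof.
\end{proof}

\section{Convergence to a stationary or periodic solution: proof of Theorem~\ref{th:PB}}\label{sec:PB}

The \emph{phase curve} of a trajectory $m$ is $n\mapsto(m(n),m'(n))$. Two phase curves meet exactly when a difference of translates has a double zero. If $m-m_*$ is non-trivial, Lemma~\ref{lem:cross} shows that $m$ cannot be monotone on an interval of length larger than $2$.

\medskip\noindent\textbf{Step 1.} \emph{Let $p\in\Omega(m)$ have no period in $(0,\Theta]$. Then, for large $n$, $m'$ has only simple zeros and the phase curve of $m$ is injective on intervals of length $\Theta$. The same holds for $p$ on all of $\R$.}

Apply Lemma~\ref{lem:cont} to $z_\theta:=(m(\cdot+\theta)-m)/\theta$ for $\theta\in(0,\Theta]$, and $z_0:=m'$. The function $\bar z_0=p'$ has finite $V$ by Lemma~\ref{lem:isolated}.

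\medskip\noindent\textbf{Step 2.} \emph{Suppose that $m'$ has only simple zeros, and that the phase curve is injective on any three consecutive intervals of monotonicity. Then the successive maxima $M_j$ of $m$ are eventually strictly monotone.}

Let $l_j$ be the minimum between $M_j$ and $M_{j+1}$. We have $M_{j+1}\ne M_j$. Suppose $M_{j+1}<M_j$. The arc from $M_j$ to $l_j$ is a graph over $[l_j,M_j]$ in the lower half-plane. The next descending arc starts inside this interval and cannot meet the graph. So $l_{j+1}>l_j$. The same argument for ascending arcs gives $M_{j+2}<M_{j+1}$. Thus, once the sequence decreases, it decreases forever.

\medskip\noindent\textbf{Step 3.} \emph{Every $p\in\Omega(m)$ is constant or periodic.}

Otherwise, Step 1 applies with $\Theta=6$, and by Step 2 the maxima of $m$ converge to some $M$. The local maxima of $p$ are non-degenerate, so they are limits of maxima of $m$, and all equal $M$. The phase curve of $p$ then passes through $(M,0)$ twice within time $4$. This contradicts Step 1.

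\medskip\noindent\textbf{Step 4.} \emph{A non-constant periodic trajectory $p$ has one maximum and one minimum per period. Hence $P\le4$, and its phase curve is a Jordan curve around $(m_*,0)$.}

Apply Step 1 with $m=p$ and any $\Theta<P$. If there were two maxima per period, three consecutive intervals of monotonicity would have total length less than $P$. Step 2 would then contradict periodicity. Finally, $\min p<m_*<\max p$ by Lemma~\ref{lem:cross}.

\medskip\noindent\textbf{Step 5.} \emph{Let $p,q$ be non-constant periodic trajectories that are not translates of each other. Their phase curves are disjoint. If $q\in\Omega(m)$, the phase curve of $m$ eventually avoids that of $p$.}

We first check that $q-p(\cdot+\theta)$ has only simple zeros for almost every $\theta$. Consider a double zero. If $q'$ vanishes there, $\theta$ is a difference of critical points of $p$ and $q$, and these form a countable set. Otherwise, $\theta$ is a critical value of $p^{-1}-q^{-1}$, where the inverses are taken on one of countably many pairs of intervals of monotonicity. These values form a null set by Sard's theorem.

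Now choose $n_i$ such that $m(n_i+\cdot)\to q$ and $p(n_i+\cdot)$ converges to a translate of $p$. Apply Lemma~\ref{lem:cont} to $z_\theta:=m-p(\cdot+\theta)$, for $\theta$ in a period of $p$. This proves the second assertion. The choice $m=q$ proves the first.

\medskip\noindent\textbf{Step 6.} The limit values of the continuous function $n\mapsto\max_{[n,n+4]}m$ form an interval. By Steps 3 and 4, this interval is $\{\max p:\ p\in\Omega(m)\}$.

Suppose that it is not a point, and take $p_1,p_2,p_3\in\Omega(m)$ with $\max p_1<\max p_2<\max p_3$. Then $p_2$ and $p_3$ are non-constant. The point $(\max p_1,0)$ is inside the phase curve of $p_2$, and $(\max p_3,0)$ is outside. The phase curve of $m$ accumulates at both points, so it meets that of $p_2$ at arbitrarily large times. This contradicts Step 5.

So all elements of $\Omega(m)$ have the same maximum. By Step 5, $\Omega(m)$ is $\{m_*\}$ or the set of translates of one periodic trajectory. Lemma~\ref{lem:law} now gives Theorem~\ref{th:PB}. \qed

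\section{Stability of the invariant probability measure}\label{sec:lin}

Using \eqref{eq:mstar}, we find that the linearization of \eqref{eq:D} at $m_*$ is
\begin{equation}\label{eq:linstar}
h\,\zeta'(n)=-R\,\zeta(n)+Q\,\zeta(n-h).
\end{equation}
The function $e^{\xi n/h}$ solves it if and only if $\xi+R=Qe^{-\xi}$.

\begin{lemma}\label{lem:roots}
The roots are simple. They are $\lambda h$ and conjugate pairs $\xi_j,\bar\xi_j$, $j\ge1$, with $\Im\xi_j\in((2j-1)\pi,2j\pi)$. The sequence $\Re\xi_j$ is strictly decreasing, and $\Re\xi_1$ has the sign of $Q^2-R^2-\omega^2$.
\end{lemma}

\begin{proof}
The real root is unique by monotonicity. A multiple root would satisfy $Qe^{-\xi}=-1$ and $\xi=-1-R$, which is impossible. For $y>0$, $\sigma+iy$ is a root if and only if
\[
\sigma+R=-y\cot y\qquad\text{and}\qquad \Psi(y):=-\frac{y}{\sin y}\,e^{-y\cot y}=Qe^R .
\]
This forces $\sin y<0$. We have $(\log\Psi)'=\big[(\sin y-y\cos y)^2+y^2\sin^2y\big]/(y\sin^2y)>0$. So $\Psi$ increases from $0$ to $\infty$ on each interval $((2j-1)\pi,2j\pi)$, which therefore contains exactly one solution.

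Since $-y\cot y$ is increasing, $\Re\xi_1$ has the sign of $Qe^R-\Psi(\omega)=e^R\big(Q-\sqrt{R^2+\omega^2}\big)$.

Finally, a root satisfies $y^2=\chi(\sigma):=Q^2e^{-2\sigma}-(\sigma+R)^2$. We have $\chi'=-2[\chi+(\sigma+R)^2+(\sigma+R)]$, which is negative wherever $\chi>1/4$. So $\{\chi>1/4\}$ is a half-line on which $\chi$ decreases. This gives the ordering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sync}(1)]
Let $g:=H(m)-H(m_*)$. Subtracting the equations \eqref{eq:E} for $m$ and $m_*$ gives
\[
\int_0^he^{\lambda u}g(n-u)\,du=\int_{1-m(n)}^he^{\lambda u}H(m(n-u))\,du .
\]
Since $m-m_*=-\gamma mm_*g/\beta$, this yields
\[
g(n)+\frac{Qe^{-\lambda h}}h\int_0^he^{\lambda u}g(n-u)\,du=O\Big(\sup_{[n-1,n]}g^2\Big).
\]
The characteristic function of the left side is $(\xi+R-Qe^{-\xi})/(\xi-\lambda h)$. By Lemma~\ref{lem:roots}, its zeros satisfy $\Re\xi\le\Re\xi_1<0$. By the Paley--Wiener theorem \cite[Ch.~2, Th.~4.1]{GLS}, the resolvent of this convolution equation is integrable against $e^{cu}$ for some $c>0$.

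If $\nu$ is close to $\nu_*$, then $|g|\le\varepsilon$ on $[n_0,n_0+1]$ by Proposition~\ref{prop:dde}. The continuous function $K(n):=\sup_{n_0\le u\le n}e^{c(u-n_0)}|g(u)|$ then satisfies $K\le C\varepsilon+CK^2$. For small $\varepsilon$, it stays below $2C\varepsilon$. So $g$ decays exponentially in $n$, hence in $t$.
\end{proof}

\begin{lemma}\label{lem:unstable}
Assume \eqref{eq:U}.
\begin{enumerate}
\item Let $\zeta$ solve \eqref{eq:linstar} on $\R$. If $\zeta$ is bounded on $\R_+$, grows at most exponentially at $-\infty$, and satisfies $V(\zeta,\cdot)\le2$, then $\zeta=0$.
\item If $m_1-m_2$ is non-trivial and $V_\infty(m_1-m_2)\le2$, then $m_1$ and $m_2$ cannot both converge to $m_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the spectral decomposition of \eqref{eq:linstar} (see \cite[Ch.~7]{HVL}), a solution on $\R$ with at most exponential growth at $-\infty$ is a finite sum of exponential solutions. Boundedness on $\R_+$ leaves only the $\xi_j,\bar\xi_j$ with $j\ge2$. If $\zeta\ne0$, one pair dominates at $+\infty$. Its frequency exceeds $3\pi/h$, so some windows contain three sign changes.

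2. Suppose that both converge to $m_*$. Then $z:=m_1-m_2$ solves \eqref{eq:lin} with coefficients and delay converging to those of \eqref{eq:linstar}. The function $s(n):=\sup_{u\ge n}|z(u)|$ is positive and tends to $0$. Lemma~\ref{lem:V}(3) gives $s(n-h_-/2)\le Cs(n)$ for large $n$.

Choose $n_i\to\infty$ with $|z(n_i)|=s(n_i)$. Along a subsequence, $z(n_i+\cdot)/s(n_i)$ converges locally uniformly to a function $\zeta$ as in point 1, with $|\zeta(0)|=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $J<1$, then $e^\lambda<A$, and \eqref{eq:mstar} gives $J\gamma m_*\le(e^\lambda-1)/(A-e^\lambda)$. As $\gamma\to\infty$ we get $Q\to\infty$ and $R/Q\to e^{-\lambda}<1$. So \eqref{eq:U} holds for large $\gamma$.

Now let $J>1$, and let $p$ be a periodic trajectory. Put $L(x):=\int_0^{1-x}e^{\lambda u}du$. Since $H>\lambda$, \eqref{eq:E} gives $p>1-1/J$. Writing \eqref{eq:E} at a maximum and at a minimum gives
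\[
L(\max p)H(\min p)\ge A-1\ge L(\min p)H(\max p).
\]
For $x>1-1/J$, the hypothesis gives $x(1+J\gamma x)>1/J>1-x$. Therefore
\[
\Big(\log\frac LH\Big)'(x)\le-\frac1{1-x}+\frac1{x(1+J\gamma x)}<0 .
\]
So $p$ is constant, and Theorem~\ref{th:PB} concludes the proof.
\end{proof}

\section{Generic synchronization: proof of Theorem~\ref{th:sync}(2)}\label{sec:generic}

We assume \eqref{eq:U}. A trajectory $m$ is said to \emph{synchronize} if $\Omega(m)$ consists of the translates of a synchronous periodic trajectory.

\subsection{A comparison between two solutions}

\begin{lemma}\label{lem:level}
A non-constant periodic trajectory $p$ is synchronous if and only if $V_\infty(p-m_*)\le2$.
\end{lemma}

\begin{proof}
Use the windows of $m_*$, which have length $h$. The function $p-m_*$ has two zeros per period, both simple. In particular $P\neq h$, since otherwise these zeros would be double. Also $V(p-m_*,\cdot)$ is monotone and periodic, hence constant. If $P>h$, a window contains at most two zeros. If $P<h$, some window contains three zeros in its interior.
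\end{proof}

\begin{proposition}\label{prop:two}
If $m_1-m_2$ is non-trivial and $V_\infty(m_1-m_2)\le2$, then $m_1$ or $m_2$ synchronizes.
\end{proposition}

\begin{proof}
Suppose not. Choose $n_i\to\infty$ with $m_1(n_i+\cdot)\to p$ and $m_2(n_i+\cdot)\to q$. By Theorem~\ref{th:PB}, each of $p,q$ is constant, or periodic and not synchronous. By Lemma~\ref{lem:unstable}(2), they are not both constant.

Using a good time for $m_1-m_2$, we see that $V_\infty(m_1(\cdot+\theta)-m_2)\le2$ for all small $\theta$. Replacing $m_1$ by such a translate, we may assume $p\ne q$. By semi-continuity, $V_\infty(p-q)\le2$.

Exchanging $p$ and $q$ if needed, assume $\max p\ge\max q$. Then $p$ is non-constant. By Steps 4 and 5 of Section~\ref{sec:PB}, either $q$ is a different translate of $p$, or its phase curve lies strictly inside that of $p$. In both cases, $p-q$ is positive at the maxima of $p$ and negative at its minima.

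By Lemma~\ref{lem:level}, $V_\infty(p-m_*)\ge4$. So every window of $p$ contains at least three zeros of $p-m_*$ in its interior. Take three consecutive windows of $p$, far enough to the right, whose endpoints are not zeros of $p-q$. Together they contain nine zeros of $p-m_*$, hence eight extrema of $p$, hence seven sign changes of $p-q$. But $V_\infty(p-q)\le2$ allows at most six.
\end{proof}

\subsection{Silencing the network}

Call $\nu$ \emph{regular} if $\nu([1,\infty))>0$ and if $\nu$ has on $[0,1)$ a density lying between two positive constants. Regular laws are dense. By \eqref{eq:w} and \eqref{eq:wv}, $\Law(X_t)$ is regular for $t\ge2T_0$, whatever the initial law.

Let $\nu^\delta$ be the image of $\nu$ by the flow of $\dot x=b(x)$ at time $\delta$. It is the state reached if no neuron spikes during the time $\delta$.

\begin{proposition}\label{prop:silence}
If $\nu$ is regular and $\delta>0$, then $\nu\in\cB$ or $\nu^\delta\in\cB$.
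\end{proposition}

\begin{proof}
Let $m$ and $\tilde m$ be the trajectories issued from $\nu$ and $\nu^\delta$. Both are positive from the start, so \eqref{eq:w} holds for all $n\ge0$. Let $m_0:=\nu([1,\infty))$. The function $G$ is bi-Lipschitz from $[-A,-1]$ onto $[m_0,1]$. Extend $w$ to $[m_0-1,0]$ by $G(w(u))=1+u$. This identity then holds for all $u\ge m_0-1$, and \eqref{eq:wv} holds for all $n\ge0$.

We view the second solution as starting from $\nu$, with spikes forbidden during $[0,\delta]$, and we mark its quantities with a tilde. Its initial labels are the same, so we put $\tilde w:=w$ on $[m_0-1,0)$. We have $\tilde w(0)=w(0)+\beta\delta$. The function $\tilde G$ is non-decreasing and locally Lipschitz on $[-A,\infty)$, and $\tilde G(\tilde w(u))=1+u$.

Let $y:=\tilde w-w$. By \eqref{eq:closed}, \eqref{eq:w} and \eqref{eq:wv}, for $n\ge0$,
\[
\tilde m(n)-m(n)=\tilde G(\tilde v(n))-\tilde G(\tilde w(\eta(n))),\qquad \tilde v(n)-\tilde w(\eta(n))=y(n)-y(\eta(n)).
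\]
Moreover $y'=e^{-\lambda n}(H(\tilde m)-H(m))$, and $H$ is decreasing. Hence
\[
y'=B\,(y\circ\eta-y)\quad\text{on }[0,\infty),
\]
with $B\ge0$ measurable and locally bounded. For every constant $c$, the function $y-c$ solves the same equation. On the window at $0$, $y$ vanishes except at the right endpoint, so $V(y-c,0)\le2$. By Lemma~\ref{lem:V}(1),
\begin{equation}\label{eq:allc}
V(y-c,n)\le2\qquad\text{for all }n\ge0\text{ and all }c\in\R.
\end{equation}

Suppose that $y'$ has three sign changes in a window contained in $(0,\infty)$. Up to changing the sign of $y$, there are $u_0<\dots<u_4$ in this window with $y(u_0)<y(u_1)>y(u_2)<y(u_3)>y(u_4)$. For $c$ slightly below $\min(y(u_1),y(u_3))$, the function $y-c$ has three sign changes. This contradicts \eqref{eq:allc}. As $\tilde m-m$ has the sign of $-y'$, we obtain $V_\infty(\tilde m-m)\le2$.

It remains to check that $\tilde m-m$ is non-trivial. If $\tilde m=m$ on $[n,\infty)$, then $y$ is constant and $\tilde\eta=\eta$ there. By \eqref{eq:wv} for both solutions, $y$ is constant on $[\eta(n),\infty)\cap(0,\infty)$, so $\tilde m=m$ on that set. Iterating gives $\tilde m(0)=m(0)$. This is false, because $\nu^\delta([1,\infty))>m_0$. Proposition~\ref{prop:two} now applies.
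\end{proof}

\subsection{End of the proof}

\noindent\textbf{Density.} Regular laws are dense, and $\nu^\delta\to\nu$ as $\delta\to0$. So Proposition~\ref{prop:silence} shows that $\cB$ is dense. In particular $\cK\neq\emptyset$.

\medskip\noindent\textbf{Openness.} If $m$ synchronizes, Lemma~\ref{lem:level} and the $C^1$ convergence show that $m-m_*$ has a good time with $V\le2$. Conversely, such a good time implies that $m$ synchronizes, by Proposition~\ref{prop:two} with $m_2=m_*$. This condition is open in $\nu$ by Proposition~\ref{prop:dde}.

\medskip\noindent\textbf{Compactness of $\cK$.} Let $p_k$ be synchronous periodic trajectories. Their periods lie in $(h,4]$. Along a subsequence they converge uniformly on compact sets to a periodic or constant trajectory $p$, with $V(p-m_*,\cdot)\le2$.

Suppose $p=m_*$. Then a subsequence of $(p_k-m_*)/\|p_k-m_*\|_\infty$ converges to a non-zero bounded solution of \eqref{eq:linstar} with $V\le2$. This contradicts Lemma~\ref{lem:unstable}(1). So $p$ is non-constant, and it is synchronous by Lemma~\ref{lem:level}. By Lemma~\ref{lem:law}, $\cK$ is compact. It does not contain the truncation of $\nu_*$, which is a fixed point of $\Phi$. \qed

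\section{The finite network: proof of Theorem~\ref{th:N}}\label{sec:N}

For an $\varepsilon$-perturbation, a neuron above $1$ stays above $1$ and spikes at rate $\gamma$. So the truncated configuration is a Markov process. If no spike occurs during the time $1/\min_{[0,1]}\tilde b$, all truncated potentials equal $1$. This event has probability bounded below, so Doeblin's condition holds. Hence the law of $\mu^N_t$ converges in total variation to an invariant law $\Pi$ on $\cP$, which does not depend on the initial configuration.

Membership of $\cB$ depends only on the truncated law. From now on we view $\cB$ as an open subset of $\cP$.

\begin{lemma}\label{lem:LLN}
Let $T,\rho>0$. There is $c>0$ such that, for all small $\varepsilon$, all large $N$, all $t\le T$ and all initial configurations,
\[
\Pro\big(d(\mu^N_t,\Phi_t\mu^N_0)>\rho\big)\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
Let $n(t)$ be the number of spikes up to time $t$, divided by $N$. The martingale $M(t):=n(t)-\int_0^t\mu^N_s(\tilde f)\,ds$ has jumps $1/N$, at total rate at most $\gamma N$. So $\Pro(\sup_{[0,T]}|M|>\rho')\le2e^{-c(\rho')N}$ for every $\rho'>0$. By compactness of $\cP$, it suffices to prove the following deterministic statement. Along any sequence of paths with $\varepsilon\to0$, $\sup|M|\to0$, $\mu_0^N\to\nu$ and $t_k\to t$, we have $\mu^N_{t_k}\to\Phi_t\nu$.

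Define $S$, $v$, $w$, $G$ and the labels from the jump function $n$, as in Section~\ref{sec:delay}. A kick $J/N$ exactly compensates the jump of $n$, so it does not change labels. Below the threshold and between its own spikes, the label of a neuron moves at speed
\[
\beta e^{-\lambda n}\big(1-e^{\beta X}\tilde b(X)\big)=O(\varepsilon).
\]
So a neuron below $1$ at time $t$ is within $O(\varepsilon)$ of the label it received at its last spike, or at time $0$. Conversely, a neuron that received a label larger than $v(t)+C\varepsilon$ has stayed below $1-\varepsilon$ up to time $t$, and has not spiked since.

Along a subsequence, $n$ converges uniformly to a Lipschitz function, and $dG$ converges weakly. By the previous paragraph, $\mu^N_t(\tilde f)\to\gamma(G(v(t))-n(t))$ whenever the limit $G$ is continuous at $v(t)$. So the limit solves \eqref{eq:closed}, and we conclude as in Lemma~\ref{lem:wp}.
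\end{proof}

\noindent\textbf{Step 1.} \emph{There is a compact set $\Lambda\subset\cB$ such that every compact $\mathcal C\subset\cB$ satisfies $\Phi_t(\mathcal C)\subset\Lambda$ for all large $t$.}

Let $\cK'\subset\cB$ be a compact neighborhood of $\cK$. Every orbit starting in $\cB$ eventually stays in the interior of $\cK'$. By compactness, there is $T_1$ such that every point of $\cK'$ returns to $\cK'$ at some time in $[1,T_1]$. The set $\Lambda:=\bigcup_{t\le T_1}\Phi_t(\cK')$ is therefore compact, forward invariant and contained in $\cB$. Each point of $\cB$ has a neighborhood that is mapped into $\cK'$ at some time. This proves the claim.

\medskip\noindent\textbf{Step 2.} Choose an open set $O$ with $\Lambda\subset O$ and $\overline O\subset\cB$. Choose $T$ with $\Phi_T(\overline O)\subset\Lambda$. By Lemma~\ref{lem:LLN}, there is $c>0$ such that, for small $\varepsilon$ and large $N$,
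\begin{equation}\label{eq:exit}
\mu_0^N\in O\ \Longrightarrow\ \Pro(\mu^N_{kT}\notin O)\le ke^{-cN}\quad\text{for all }k\ge1.
\end{equation}

\noindent\textbf{Step 3.} Put $\delta:=c/(2\gamma)$. By Proposition~\ref{prop:silence}, the two open sets
\[
\{\nu:\Phi_{2T_0}\nu\in\cB\}\qquad\text{and}\qquad\{\nu:(\Phi_{2T_0}\nu)^\delta\in\cB\}
\]
cover $\cP$. So they contain compact sets $\mathcal C_1$ and $\mathcal C_2$ that still cover $\cP$. Let $\mathcal C\subset\cB$ be a compact neighborhood of $\Phi_{2T_0}(\mathcal C_1)\cup(\Phi_{2T_0}(\mathcal C_2))^\delta$. Take $k$ such that $\Phi_t(\mathcal C)\subset\Lambda$ for all $t\ge kT-2T_0-\delta>0$.

If $\mu^N_0\in\mathcal C_1$, then $\mu^N_{2T_0}\in\mathcal C$ with probability at least $1/2$, by Lemma~\ref{lem:LLN}.

If $\mu^N_0\in\mathcal C_2$, we also require that no spike occur during $[2T_0,2T_0+\delta]$. This has conditional probability at least $e^{-\gamma\delta N}=e^{-cN/2}$. On this event the potentials follow the flow of $\tilde b$, which is within $O(\varepsilon)$ of the flow of $b$. So $\mu^N_{2T_0+\delta}\in\mathcal C$ with probability at least $\frac12e^{-cN/2}$.

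Using Lemma~\ref{lem:LLN} once more, we obtain, for small $\varepsilon$, large $N$ and every initial configuration,
\begin{equation}\label{eq:entry}
\Pro(\mu^N_{kT}\in O)\ge\tfrac14e^{-cN/2}.
\end{equation}

\noindent\textbf{Step 4.} In the stationary regime, $\Pro(\mu^N_0\notin O,\ \mu^N_{kT}\in O)=\Pro(\mu^N_0\in O,\ \mu^N_{kT}\notin O)$. Hence \eqref{eq:exit} and \eqref{eq:entry} give
\[
\Pi(\cP\setminus O)\le4k\,e^{-cN/2}.
\]
The truncation of $\nu_*$ is not in $\cB$. So the second assertion of the theorem holds with $\mathcal U:=\cP\setminus\overline O$.

Finally, take any sequence of networks with $N\to\infty$ and $\varepsilon\to0$, and let $\Pi_\infty$ be a weak limit point of their invariant laws. By Lemma~\ref{lem:LLN}, $\Pi_\infty$ is invariant under $\Phi$. It is carried by $\overline O\subset\cB$. By dominated convergence,
\[
\int d(\nu,\cK)\,\Pi_\infty(d\nu)=\int d(\Phi_t\nu,\cK)\,\Pi_\infty(d\nu)\xrightarrow[t\to\infty]{}0 .
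\]
So $\Pi_\infty(\cK)=1$. As the sequence was arbitrary, this proves the first assertion. \qed

\end{document}
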